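\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Lex}{\mathcal L^{\mathrm{ex}}}
\newcommand{\Lrw}{\mathcal L^{\mathrm{rw}}}

\begin{document}

\title{A random walk on fast symmetric exclusion:\\ a short proof of the hydrodynamic limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a random walk on $\Z$ driven by an accelerated simple symmetric exclusion process out of equilibrium. Using the entropy method, Avena, Franco, Jara and V\"ollering showed that the rescaled walk follows an ODE and that the environment around it has a hydrodynamic limit. We give a short, elementary proof of both theorems. The replacement lemma comes from Dynkin's formula for the number of particles counted with a tent-shaped weight, and Gronwall's inequality takes the place of tightness and limit points. No invariant or reference measure is used, so the initial profile can be arbitrary.
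\end{abstract}

\section{Introduction}

\subsection{Model and background}

A particle configuration is an element $\eta$ of $\Omega=\{0,1\}^{\Z}$, and $\eta^{z,z+1}$ stands for $\eta$ with its values at $z$ and $z+1$ swapped. Given $\alpha,\beta\ge0$, not both zero, put
\[
c_{+1}(\rho)=\beta+(\alpha-\beta)\rho,\qquad c_{-1}(\rho)=\alpha+(\beta-\alpha)\rho .
\]
For each $n\in\N$ we consider the Markov process $\{(\eta^n_t,x^n_t);t\ge0\}$ on $\Omega\times\Z$, with $x^n_0=0$, generated by
\begin{equation}\label{gen}
\begin{aligned}
L_nF(\eta,x)&=n^2\sum_{z\in\Z}\big[F(\eta^{z,z+1},x)-F(\eta,x)\big]\\
&\quad+n\sum_{y=\pm1}c_y(\eta(x))\big[F(\eta,x+y)-F(\eta,x)\big].
\end{aligned}
\end{equation}
The first coordinate is an autonomous \emph{simple symmetric exclusion process}. The second is a walker who jumps at total rate $(\alpha+\beta)n$ and chooses a direction by looking at the site underneath. The macroscopic position $X^n_t=x^n_t/n$ has drift $v(\eta^n_t(x^n_t))$, where
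\[
v(\rho)=c_{+1}(\rho)-c_{-1}(\rho)=(\beta-\alpha)(1-2\rho).
\]

The model with $n=1$ goes back to \cite{AHR10}. The scaling \eqref{gen} is due to Avena, Franco, Jara and V\"ollering \cite{AFJV15}. They proved that, as $n\to\infty$, the walker moves with the velocity $v$ evaluated at the macroscopic density around it, and they found the hydrodynamic equation in the frame of the walker. These two results are Theorems \ref{LLN} and \ref{Hydro} below. The obstacle is that the walker reads a single site, whose location is correlated with the environment. One therefore needs a \emph{replacement lemma}, which trades that site for a spatial average.

In \cite{AFJV15} this is done by the entropy method of \cite{GPV88}, along the lines of \cite{JLS09}. The entropy inequality and the Feynman--Kac formula lead to a variational problem, which is controlled through a Dirichlet form estimate. Tightness in Skorohod space and an analysis of the limit points then complete the proof. The later works on large deviations \cite{AJV18} and equilibrium fluctuations \cite{JM20} for this model also rest on exponential estimates relative to a Bernoulli measure.

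Here we use instead that the exclusion generator acts on linear functions as the discrete Laplacian. Count the particles with a tent-shaped weight centred at the walker. The Laplacian of a tent lives on three points, so Dynkin's formula compares the site under the walker with two distant sites. The jumps of the walker only displace the tent, and their effect has a deterministic bound. Apart from basic calculus and the Gaussian kernel, the whole proof needs only Dynkin's formula and the inequalities of Doob and Gronwall.

The ingredients have well-known precedents. Turning an additive functional into a martingale by approximately inverting the generator is the method of Kipnis and Varadhan \cite{KV86}. It was applied to the occupation time of a \emph{fixed} site of symmetric exclusion by Kipnis \cite{K87}. Out of equilibrium, Erhard, Franco and Xu \cite{EFX23} obtain a fixed-site replacement, on the scale of fluctuations, from the resolvent equation and correlation estimates. Piecewise linear test functions are a standard device for currents and tagged particles \cite{RV85,JL06}. A corrector followed by Gronwall's inequality is a usual route to fluid limits with fast variables, see for instance \cite{LN13}. What we add is the observation that an explicit local corrector can be carried along with the walker, and that crude bounds on it suffice for the theorems of \cite{AFJV15}.

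\subsection{The environment in the frame of the walker}

Write $(\theta^y\eta)(z)=\eta(z+y)$ and set $\xi^n_t=\theta^{x^n_t}\eta^n_t$. Applying \eqref{gen} to functions of $\theta^x\eta$ shows that $\{\xi^n_t;t\ge0\}$ has generator $\mathcal L_n=n^2\Lex+n\Lrw$, where
\[
\Lex F(\xi)=\sum_{z\in\Z}\big[F(\xi^{z,z+1})-F(\xi)\big],\qquad
\Lrw F(\xi)=\sum_{y=\pm1}c_y(\xi(0))\big[F(\theta^y\xi)-F(\xi)\big].
\]

\subsection{Main results: the two limit theorems}

The empirical measures in the fixed and in the moving frame are
\[
\pi^n_t=\frac1n\sum_{z\in\Z}\eta^n_t(z)\,\delta_{z/n},\qquad
\hat\pi^n_t=\frac1n\sum_{z\in\Z}\xi^n_t(z)\,\delta_{z/n}.
\]
They belong to the space $\mathcal M_+(\R)$ of non-negative Radon measures, which carries the topology generated by the maps $\pi\mapsto\pi(\phi)=\int\phi\,d\pi$, $\phi\in\mathcal C_c(\R)$.

Fix $T>0$ and a measurable profile $u_0:\R\to[0,1]$. Our only assumption on the initial distributions is that
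\begin{equation}\label{init}
\pi^n_0(\phi)\longrightarrow\int\phi(x)u_0(x)\,dx\quad\text{in probability, for every }\phi\in\mathcal C_c(\R).
\end{equation}
This covers the setting of \cite{AFJV15}, where $u_0$ is piecewise continuous and the $\eta^n_0(z)$ are independent with means $u_0(z/n)$. Indeed, the mean of $\pi^n_0(\phi)$ is then a Riemann sum and its variance is $O(1/n)$.

Let $P_t$ be convolution with $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Then $u(t,\cdot)=P_tu_0$ is the unique solution of $\partial_tu=\partial^2_{xx}u$ starting from $u_0$. Throughout, solutions of PDEs are bounded, are classical for $t>0$, and attain their initial value in $L^1_{\mathrm{loc}}$. Since $\|p_t'\|_{L^1}=(\pi t)^{-1/2}$, we have
\begin{equation}\label{grad}
|u(t,x)-u(t,y)|\le t^{-1/2}|x-y|,\qquad t>0.
\end{equation}

We shall use the classical hydrodynamic limit of the exclusion process (cf.\ \cite[Chapter 4]{KL99}) in the following form. For completeness it is proved in Section \ref{s2.2}.

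\begin{proposition}{\bf(The exclusion in the fixed frame)}\label{SSE}
Assume \eqref{init}. For $R>0$ let $\mathcal K_R$ be the set of $1$-Lipschitz functions on $\R$ that vanish outside $[-R,R]$, and put
\[
D_n(R)=\sup_{t\le T}\ \sup_{\phi\in\mathcal K_R}\Big|\pi^n_t(\phi)-\int\phi(x)u(t,x)\,dx\Big|.
\]
Then $\E[D_n(R)]\to0$ as $n\to\infty$.
\end{proposition}

By \eqref{grad}, the bounded field $v(u(t,x))$ is Lipschitz in $x$, with a constant that is locally integrable in $t\ge0$. Picard iteration thus gives a unique continuous $f$ such that
\begin{equation}\label{ode}
f(t)=\int_0^tv\big(u(s,f(s))\big)\,ds .
\end{equation}
Equivalently, $f(0)=0$ and $f'(t)=(\beta-\alpha)\big(1-2u(t,f(t))\big)$ for $t>0$.

\begin{theorem}{\bf(Law of large numbers for the walker)}\label{LLN}
Assume \eqref{init}. Then
\[
\lim_{n\to\infty}\E\Big[\sup_{t\le T}\Big|\frac{x^n_t}{n}-f(t)\Big|\Big]=0 .
\]
\end{theorem}

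\begin{theorem}{\bf(Hydrodynamic limit in the frame of the walker)}\label{Hydro}
Assume \eqref{init}. The problem
\begin{equation}\label{pde}
\left\{
\begin{array}{rl}
\partial_t\hat u(t,x)&=\ \partial^2_{xx}\hat u(t,x)+(\beta-\alpha)\big(1-2\hat u(t,0)\big)\,\partial_x\hat u(t,x),\\[2pt]
\hat u(0,x)&=\ u_0(x)
\end{array}
\right.
\end{equation}
has the unique solution $\hat u(t,x)=u(t,x+f(t))$. Moreover $\hat\pi^n_t\to\hat u(t,x)\,dx$ in probability, uniformly in $t\in[0,T]$, and hence in the $J_1$-Skorohod topology of $\mathbb D([0,T];\mathcal M_+(\R))$.
\end{theorem}

\begin{remark}{\bf(Hypotheses)}
In order to bound the initial entropy, \cite{AFJV15} also requires that $\sup_n n^{-1}\sum_z|u_0(z/n)-\rho|^2<\infty$ for some $\rho\in(0,1)$. We do not need this condition. Step profiles and deterministic initial configurations, for example, are allowed.
\end{remark}

\begin{remark}{\bf(The diffusion constant)}
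The equations in the arXiv version of \cite{AFJV15} are printed with $\frac12\partial^2_{xx}$. That corresponds to exchanges at rate $n^2/2$, while the generator \eqref{gen} gives $\partial^2_{xx}$, as in \cite{AJV18}. Our theorems cover both conventions: the process with exchange rate $n^2/2$ at time $t$ is the process \eqref{gen} with parameters $(2\alpha,2\beta)$ at time $t/2$.
\end{remark}

The proof occupies Section \ref{s2} and has three steps. \emph{Step 1:} in Section \ref{s2.1} we replace the site under the walker by a local average. \emph{Step 2:} in Section \ref{s2.2} we prove Proposition \ref{SSE}, which evaluates such averages at all locations at once. \emph{Step 3:} in Section \ref{s2.3} we compare the walk directly with the solution of \eqref{ode}. Section \ref{s3} contains two complements.

\section{The corrector method}\label{s2}

We recall Dynkin's formula (see \cite[Appendix 1, Lemma 5.1]{KL99}). If $F$ is a local function, then
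\[
M_t=F(\xi^n_t)-F(\xi^n_0)-\int_0^t\mathcal L_nF(\xi^n_s)\,ds
\]
is a martingale with $\E[M_t^2]=\E\int_0^t\Gamma F(\xi^n_s)\,ds$. Here $\Gamma F$ is the sum, over all transitions, of the rate times the squared increment of $F$. The same holds for $\eta^n$ with its own generator, and if $F$ depends smoothly on time one adds $\partial_sF$ to the integrand defining $M$. Doob's inequality gives $\E[\sup_{s\le t}M_s^2]\le4\E[M_t^2]$.

\subsection{A replacement lemma}\label{s2.1}

For $k\in\N$ define the tent-weighted particle count
\[
S_k(\xi)=\sum_{z\in\Z}(k-|z|)^+\,\xi(z).
\]
The weights add up to $k^2$. Hence $0\le S_k\le k^2$, and $k^{-2}S_k(\xi)$ is an average of $\xi$ around the origin.

\begin{theorem}{\bf(Replacement lemma)}\label{RL}
There is a constant $C=C(\alpha,\beta,T)$ such that, for all $1\le\ell\le n$ and every initial distribution,
\[
\E\Big[\sup_{t\le T}\Big|\int_0^t\big(\xi^n_s(0)-\ell^{-2}S_\ell(\xi^n_s)\big)\,ds\Big|\Big]\le C\Big(\frac\ell n+\frac1{\sqrt n}\Big).
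\]
\end{theorem}

The same tents serve as correctors, thanks to the following computation.

\begin{lemma}{\bf(The tent identity)}\label{tent}
For all $k\in\N$ and $\xi\in\Omega$,
\[
\Lex S_k(\xi)=\xi(k)+\xi(-k)-2\xi(0).
\]
An exchange changes $S_k$ by at most $1$, and only $2k$ bonds can change it at all. A shift $\theta^{\pm1}$ changes $S_k$ by at most $k$.
\end{lemma}

\begin{proof}
The slope $\sigma_z=(k-|z+1|)^+-(k-|z|)^+$ equals $1$ for $-k\le z<0$, equals $-1$ for $0\le z<k$, and vanishes elsewhere. We have
\[
S_k(\xi^{z,z+1})-S_k(\xi)=\sigma_z\big(\xi(z)-\xi(z+1)\big),
\]
and the sum over $z$ telescopes to $[\xi(-k)-\xi(0)]-[\xi(0)-\xi(k)]$. Also $S_k(\theta^{-1}\xi)-S_k(\xi)=\sum_z\sigma_z\xi(z)\in[-k,k]$. Substituting $\theta^1\xi$ for $\xi$ gives the bound for the other shift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RL}]
Let $k\le\ell$. By Lemma \ref{tent}, Dynkin's formula for $F=n^{-2}S_k$ reads
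\begin{equation}\label{key}
\begin{aligned}
\int_0^t\big(\xi^n_s(k)&+\xi^n_s(-k)-2\xi^n_s(0)\big)\,ds\\
&=\frac{S_k(\xi^n_t)-S_k(\xi^n_0)}{n^2}-\frac1n\int_0^t\Lrw S_k(\xi^n_s)\,ds-M_t .
\end{aligned}
\end{equation}
In absolute value, the first term on the right is at most $k^2/n^2\le\ell/n$ and the second is at most $(\alpha+\beta)T\ell/n$. For the third,
\[
\E\Big[\sup_{t\le T}M_t^2\Big]\le\frac{4T}{n^4}\big(n^2\cdot2k+(\alpha+\beta)n\cdot k^2\big)\le\frac{4T(2+\alpha+\beta)}{n}.
\]
So the left-hand side of \eqref{key} satisfies the bound of the theorem. It remains to sum over $k$, using
\[
\ell^{-2}S_\ell(\xi)-\xi(0)=\sum_{k=1}^{\ell}\frac{\ell-k}{\ell^2}\,\big(\xi(k)+\xi(-k)-2\xi(0)\big),
\]
where the coefficients are non-negative and add up to less than $1$.
\end{proof}

\subsection{The fixed frame: proof of Proposition \ref{SSE}}\label{s2.2}

This argument is standard and does not involve the walker. Write $Y^n_t=\pi^n_t-u(t,x)\,dx$. Fix $\phi\in\mathcal C_c^\infty(\R)$ and $r\in(0,T]$, and let $H_t=P_{r-t}\phi$ for $0\le t\le r$. Then $\partial_tH=-\partial^2_{xx}H$, and $\int H_t(x)u(t,x)\,dx$ does not depend on $t$. Moreover $H$ and its first four space derivatives are bounded by $Ce^{-|x|}$, where from now on in this subsection $C$ denotes constants depending only on $\phi$ and $T$. Since there is at most one particle per site, Dynkin's formula and \eqref{init} extend to such test functions by truncation in space.

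Put $\Delta_nH(x)=n^2[H(x+\frac1n)+H(x-\frac1n)-2H(x)]$. Dynkin's formula and a summation by parts give
\[
Y^n_t(H_t)=Y^n_0(H_0)+\int_0^t\pi^n_s\big(\Delta_nH_s-\partial^2_{xx}H_s\big)\,ds+N_t,
\]
where $N$ is a martingale with
\[
\E[N_r^2]\le\int_0^r\sum_{z\in\Z}\big(H_s(\tfrac{z+1}n)-H_s(\tfrac zn)\big)^2\,ds\le\frac Cn .
\]
The term $Y^n_0(H_0)$ is bounded and tends to $0$ in probability by \eqref{init}. The time integral is $O(n^{-2})$ by Taylor's formula. With Doob's inequality we get $\E[\sup_{t\le r}|Y^n_t(H_t)|]\to0$.

If $r-\delta\le t\le r$, then $|H_t(x)-\phi(x)|\le C\delta e^{-|x|}$, and so $|Y^n_t(H_t)-Y^n_t(\phi)|\le C\delta$. Take $\delta=T/m$ and $r=\delta,2\delta,\dots,T$. Letting $n\to\infty$ and then $m\to\infty$ yields
\begin{equation}\label{onephi}
\E\Big[\sup_{t\le T}|Y^n_t(\phi)|\Big]\longrightarrow0 .
\end{equation}

Finally, let $\delta>0$. By the Arzel\`a--Ascoli theorem and mollification, there are finitely many smooth functions $\phi_i$, supported in $[-R-1,R+1]$, such that every element of $\mathcal K_R$ is uniformly within $\delta$ of one of them. The total variation of $Y^n_t$ on this interval is at most $4R+5$. Therefore
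\[
D_n(R)\le\sum_i\sup_{t\le T}|Y^n_t(\phi_i)|+(4R+5)\delta,
\]
and the proposition follows from \eqref{onephi}. \qed

\subsection{Comparison with the ODE: proofs of Theorems \ref{LLN} and \ref{Hydro}}\label{s2.3}

\begin{proof}[Proof of Theorem \ref{LLN}]
Let $a=|\alpha-\beta|$. The function $v$ is affine with slope $\pm2a$, and $|v|\le a$ on $[0,1]$. Compensating the jumps of the walker gives
\begin{equation}\label{walk}
X^n_t=\int_0^tv(\xi^n_s(0))\,ds+\widetilde M_t,
\end{equation}
where $\widetilde M$ is a martingale with $\E[\widetilde M_T^2]=(\alpha+\beta)T/n$. By Doob's inequality, $m_n=\sup_{t\le T}|\widetilde M_t|$ tends to $0$ in mean. We claim that
\begin{equation}\label{W}
\E[W_n]\to0,\qquad\text{where}\quad W_n=\sup_{t\le T}\Big|\int_0^t\big(\xi^n_s(0)-u(s,X^n_s)\big)\,ds\Big| .
\end{equation}

Take $1\le\ell\le n$, and put $\epsilon=\ell/n$ and $\Lambda_s(x)=(\epsilon-|x-X^n_s|)^+$. Then
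\[
\ell^{-2}S_\ell(\xi^n_s)=\epsilon^{-2}\pi^n_s(\Lambda_s),
\]
and $\epsilon^{-2}\Lambda_s$ is a probability density supported within distance $\epsilon$ of $X^n_s$. On the event $\{m_n\le1\}$ we have $|X^n_s|\le aT+1$, so $\Lambda_s\in\mathcal K_R$ with $R=aT+2$. On this event, by \eqref{grad},
\[
\big|\ell^{-2}S_\ell(\xi^n_s)-u(s,X^n_s)\big|\le\epsilon^{-2}D_n(R)+\epsilon s^{-1/2},\qquad 0<s\le T.
\]
Integrate over $s$ and apply Theorem \ref{RL}. Since $W_n\le T$ always, we obtain
\[
\E[W_n]\le C\big(\epsilon+n^{-1/2}\big)+T\epsilon^{-2}\,\E[D_n(R)]+2\epsilon\sqrt T+T\,\P(m_n>1).
\]
Choose $\ell=\lceil\delta n\rceil$ with $\delta\in(0,1)$, and let $n\to\infty$ and then $\delta\to0$. By Proposition \ref{SSE}, this proves \eqref{W}.

Now subtract \eqref{ode} from \eqref{walk}. As $v$ is affine, \eqref{grad} gives
\[
|X^n_t-f(t)|\le m_n+2aW_n+2a\int_0^ts^{-1/2}\,|X^n_s-f(s)|\,ds,\qquad t\le T .
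\]
The kernel $s^{-1/2}$ is integrable, so Gronwall's inequality yields
\[
\sup_{t\le T}|X^n_t-f(t)|\le e^{4a\sqrt T}\,(m_n+2aW_n),
\]
and the right-hand side tends to $0$ in mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hydro}]
Set $\hat u(t,x)=u(t,x+f(t))$. Since $f'(t)=v(\hat u(t,0))$, the chain rule shows that $\hat u$ solves \eqref{pde}. Conversely, let $w$ solve \eqref{pde} and put $h(t)=\int_0^tv(w(s,0))\,ds$. Then $w(t,x-h(t))$ solves the heat equation starting from $u_0$, so it equals $u(t,x)$. Hence $h$ solves \eqref{ode}, which forces $h=f$ and $w=\hat u$.

Let $b>0$ and $\phi\in\mathcal K_b$, and keep $R=aT+2$. We have
\[
\hat\pi^n_t(\phi)=\pi^n_t\big(\phi(\cdot-X^n_t)\big),\qquad
\int\phi(x)\hat u(t,x)\,dx=\int\phi(x-f(t))\,u(t,x)\,dx .
\]
On $\{m_n\le1\}$ the function $\phi(\cdot-X^n_t)$ lies in $\mathcal K_{R+b}$. Using $0\le u\le1$ and $\|\phi'\|_{L^1}\le2b$, we find that on this event
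\[
\sup_{t\le T}\Big|\hat\pi^n_t(\phi)-\int\phi(x)\hat u(t,x)\,dx\Big|\le D_n(R+b)+2b\sup_{t\le T}|X^n_t-f(t)| .
\]
By Proposition \ref{SSE} and Theorem \ref{LLN}, the left-hand side tends to $0$ in probability. The topology of $\mathcal M_+(\R)$ is induced by a metric $d(\pi,\pi')=\sum_j2^{-j}\min\{1,|\pi(\phi_j)-\pi'(\phi_j)|\}$ in which each $\phi_j$ belongs to some $\mathcal K_b$. Thus $\sup_{t\le T}d(\hat\pi^n_t,\hat u(t,x)dx)\to0$ in probability. The $J_1$ distance is at most this uniform distance.
\end{proof}

\section{Generalizations}\label{s3}

\subsection{One-sided averages}

The replacement lemma of \cite{AFJV15} is stated for the one-sided average $A_\ell(\xi)=\ell^{-1}\sum_{z=1}^\ell\xi(z)$ with $\ell=\lfloor\epsilon n\rfloor$. We did not need it, but it now follows under \eqref{init} alone. Fix $s\in(0,T]$. The limit measure in Theorem \ref{Hydro} has no atoms, so $A_\ell(\xi^n_s)\to\epsilon^{-1}\int_0^\epsilon\hat u(s,x)\,dx$ in probability. By \eqref{grad} this number is within $\epsilon s^{-1/2}$ of $u(s,f(s))$, which is the limit of $u(s,X^n_s)$. Bounded convergence and \eqref{W} then give
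\[
\limsup_{n\to\infty}\E\Big[\sup_{t\le T}\Big|\int_0^t\big(\xi^n_s(0)-A_{\lfloor\epsilon n\rfloor}(\xi^n_s)\big)\,ds\Big|\Big]\le2\epsilon\sqrt T .
\]

\subsection{Other jump rates}

Suppose that the walker jumps by $y$ at rate $nc_y(\xi(0))$, where $y$ ranges over a finite subset of $\Z$ and the numbers $c_y(0),c_y(1)\ge0$ are arbitrary. The drift is still affine in $\xi(0)$, now with
\[
v(\rho)=\sum_yy\,\big[(1-\rho)c_y(0)+\rho\,c_y(1)\big],
\]
and the shift $\theta^y$ changes $S_k$ by at most $|y|k$. With $a=\max_{[0,1]}|v|$, Section \ref{s2} applies up to the values of the constants. Both theorems therefore hold with this $v(\rho)$ in place of $(\beta-\alpha)(1-2\rho)$.

The last section of \cite{AFJV15} sketches further variants of the model: drifts that are nonlinear functions of several sites, speed-change exclusion, and macroscopic jumps. These lie outside its two main theorems, and we make no claim about them.

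\end{document}
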